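# Uniform dimension theorems for stochastic heat systems in the optimal dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Lee, Pu and Xiao proved that the spatial profile of a system of $p\ge4$ stochastic heat equations with Lipschitz coefficients doubles the Hausdorff dimension of all compact sets at all times. They conjectured that $p\ge2$ suffices, and that temporal and space-time analogues hold for $p\ge4$ and $p\ge6$. We prove all three statements, for Hausdorff and packing dimension. The diffusion coefficient need only be continuous, and invertibility is replaced by a local rank condition. For Dini coefficients we obtain logarithmic covering bounds, which are optimal in the spatial case. Below the thresholds, for Hölder coefficients, we prove a uniform dimension formula for inverse images.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\mathbb Z$ and $\mathcal X=(0,\infty)\times\mathbb T$. Consider the $\mathbb R^p$-valued equation
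$$\partial_tu=\partial_x^2u+b_0(u)+\sigma(u)\,\xi,\qquad u(0)=u_0, \tag{1.1}$$
where $\xi$ is an $m$-dimensional space-time white noise. Give $\mathbb R\times\mathbb T$ the metric
$$\rho((t,x),(s,y))=\max(|t-s|^{1/4},|x-y|^{1/2}).$$
The symbol $\dim$ stands for either Hausdorff dimension $\dim_H$ or packing (modified upper box) dimension. A superscript $\rho$ means that it is computed in the metric $\rho$. We study whether the following statements hold almost surely:

- **(U2)** $\dim u(\{t\}\times F)=2\dim F$ for all $t>0$ and all $F\subset\mathbb T$.
- **(U4)** $\dim u(F\times\{x\})=4\dim F$ for all $x\in\mathbb T$ and all $F\subset(0,\infty)$.
- **(U6)** $\dim u(F)=\dim^\rho F$ for all $F\subset\mathcal X$.

### Previous results

Kaufman [K1] proved uniform dimension doubling for planar Brownian motion, and Perkins and Taylor [PT] gave logarithmic refinements. Kaufman [K2] treated inverse images under linear Brownian motion. For Gaussian extensions see [MP, BP].

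For (1.1), the best results I know are those of Khoshnevisan, Lee, Pu and Xiao [KLPX]. They assume that $m=p$, that $b_0,\sigma$ are Lipschitz and that $u_0\in C^{1/2}$. For the Hausdorff dimension of compact sets they prove:

- (U2) for $p\ge4$, if $\{\det\sigma=0\}$ is polar, that is, almost surely not hit by $u$ on $\mathcal X$ (their Theorem 1.2);
- (U2), (U4), (U6) for $p\ge2,4,6$ respectively, if $\sigma$ is constant and invertible (their Theorem 2.1).

Their Conjectures 1.3 and 2.4 say that the thresholds $2,4,6$ remain valid for nonconstant $\sigma$ under the polarity assumption.

For smooth elliptic coefficients, the dimensions of a fixed level set were found in [DKN]. Continuous local times of $u(\cdot,x)$, for fixed $x$ and $p\le3$, were constructed in [BN].

### Setting

Let $G$ be the heat kernel of $\partial_t-\partial_x^2$ on $\mathbb T$, and let $P_t$ be its semigroup. For $z=(t,x)$ put $g_z(s,y)=G_{t-s}(x-y)\mathbf 1_{s<t}$. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ is the operator norm.

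Throughout, $\xi$ is a white noise for a filtration $(\mathcal F_t)$ satisfying the usual conditions. The fields $b$ and $\Sigma$, with values in $\mathbb R^p$ and $\mathbb R^{p\times m}$, are predictable and almost surely bounded on each $(0,T]\times\mathbb T$. The field $u$ is adapted and continuous on $[0,\infty)\times\mathbb T$, and for each $z=(t,x)\in\mathcal X$, almost surely,
$$u(z)=P_tu_0(x)+\int_{\mathcal X}g_z\,b\,dw+Y(z),\qquad Y(z)=\int_{\mathcal X}g_z\,\Sigma\,d\xi. \tag{1.2}$$
This covers every continuous mild solution of (1.1) with locally bounded Borel coefficients, including probabilistically weak solutions. We use neither uniqueness nor the Markov property. (For weak uniqueness in the scalar Hölder case, see [H].)

The *effective rank* $\operatorname{rk}(z)$ is the supremum of those $\theta\ge0$ for which there are a $p\times p$ matrix $A$ and a neighbourhood of $z$ on which
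$$\|A\Sigma\|\le1\quad\text{and}\quad|A\Sigma|^2\ge\theta.$$
The sets $\{\operatorname{rk}>q\}$ are open. **If $\Sigma$ is continuous at $z$, then $\operatorname{rk}(z)=\operatorname{rank}\Sigma(z)$.** One inequality follows from $|M|^2\le\|M\|^2\operatorname{rank}M$. For the other, choose $A$ so that all $\operatorname{rank}\Sigma(z)$ nonzero singular values of $A\Sigma(z)$ equal $1-\eta$, with $\eta$ small.

A bounded set $D\subset\mathbb R\times\mathbb T$ is *$Q$-homogeneous* if, for $0<r\le R$, each $r$-separated subset of $D$ has at most $C_D(R/r)^Q$ points in any $\rho$-ball of radius $R$.

The *slices of order* $Q=2,4,6$ are, respectively, the lines $\{t\}\times\mathbb T$ with $t>0$, the lines $(0,\infty)\times\{x\}$, and $\mathcal X$ itself. Up to any time $T$, the slices of order $Q$ lie in translates of a single $Q$-homogeneous set.

### New results

**Theorem 1.** *Let $D$ be a deterministic $Q$-homogeneous set. Almost surely, for all $q\ge0$, all translates $S$ of $D$, and all $F\subset S\cap\mathcal X$ on which $\operatorname{rk}\ge q$,*
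$$\dim^\rho F-(Q-q)_+\le\dim u(F)\le\dim^\rho F.$$

**Corollary.** *Let $u$ be a continuous mild solution of (1.1), with $b_0$ Borel and locally bounded, and let $Q\in\{2,4,6\}$. Then (U$Q$) holds almost surely in each of these cases:*

1. *$\sigma$ is continuous and $\{\operatorname{rank}\sigma<Q\}$ is polar.*
2. *$\sigma$ is Borel, $0<\lambda_-\mathrm{Id}\le\sigma\sigma^\top\le\lambda_+\mathrm{Id}$, and $p\ge Q\lambda_+/\lambda_-$.*

In both cases $\operatorname{rk}\ge Q$ on $\mathcal X$; in the second, take $A=\lambda_+^{-1/2}\mathrm{Id}$. **Case 1 proves Conjectures 1.3 and 2.4 of [KLPX].**

The thresholds are optimal: if $p<Q$, then (U$Q$) fails for a whole slice. The loss $(Q-q)_+$ is also optimal. If $u_0=b=0$ and $\Sigma$ is constant of rank $q$, then $u$ stays in a $q$-dimensional subspace.

Let $\mathcal N(F,r)$ be the least number of sets of $\rho$-diameter at most $r$ that cover $F$. Call $\sigma$ *locally Dini* if its modulus of continuity $\omega$ on each ball satisfies $\int_0^1\omega(s)\,ds/s<\infty$. Lipschitz and Hölder functions are locally Dini.

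**Theorem 2.** *Let $\Sigma=\sigma(u)$ with $\sigma$ locally Dini. Let $Q\in\{2,4\}$ and let $q\ge Q$ be an integer. Put $\kappa=2$ if $q=Q$, and $\kappa=1$ if $q>Q$. Almost surely, for each compact $\mathcal K\subset\{z\in\mathcal X:\operatorname{rank}\Sigma(z)\ge q\}$ there is $C<\infty$ such that*
$$\mathcal N\big(S\cap\mathcal K\cap u^{-1}B(\nu,r),\,r\big)\le C\log^\kappa(1/r) \tag{1.3}$$
*for all slices $S$ of order $Q$, all $\nu\in\mathbb R^p$ and all $r\le1/2$. For $Q=6$ the same holds with exponent $\kappa+3$. For $Q=2$ the order $\log^\kappa(1/r)$ cannot be improved, even for additive noise.*

Applying (1.3) to each set in a cover of $u(F)$ gives a uniform inequality between Hausdorff measures:
$$\mathcal H_\rho^{\varphi}(F)\le C\,\mathcal H^{\varphi^*}(u(F)),\qquad \varphi^*(s)=\varphi(s)\log^\kappa(1/s).$$
For $Q\in\{2,4\}$, it holds for all $F\subset S\cap\mathcal K$ and all nondecreasing gauges $\varphi$ with $\varphi^*(0+)=0$.

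**Theorem 3.** *Let $Q\in\{2,4,6\}$ and $p<Q$. Suppose that, for some $\gamma\in(0,1)$, $\Sigma$ is almost surely locally $\gamma$-Hölder on $(\mathcal X,\rho)$. Put $\mathcal R=\{\operatorname{rank}\Sigma=p\}$. Almost surely, for every slice $S$ of order $Q$ there is an open set $O_S\subset\mathbb R^p$, containing $u(z)$ for almost every $z\in S\cap\mathcal R$, such that*
$$\dim_H^\rho\big(S\cap\mathcal R\cap u^{-1}E\big)=Q-p+\dim_HE$$
*for every nonempty Borel set $E\subset O_S$.*

For example, take $p=1$ and a nonvanishing Hölder $\sigma$. Then
$$\dim_H\{x:u(t,x)\in E\}=\tfrac12(1+\dim_HE)$$
simultaneously for all $t>0$ and all nonempty Borel $E\subset O_{\{t\}\times\mathbb T}$.

### Method

The proof in [KLPX] approximates $u$ by a conditionally Gaussian field on one short time interval, and the error forces $p\ge4$. We instead bound multipoint small-ball probabilities directly, by applying Itô's formula to a Gaussian test function (Proposition 4).

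This is a multipoint version of the barrier method for controlled martingales; compare [AZ]. The cost of a variable coefficient is governed by a Bergman-type kernel, which we bound using interior regularity for the heat equation. The counting and covering steps follow [K1, MP], and the homogeneity condition is suggested by [BP]. Section 6 uses Berman's Fourier method [B] and the measure construction of [MP].

## 2. Preliminaries

Balls are closed, and a *dyadic* number is one of the form $2^{-n}$. The horizon $T\ge2$ is a power of two, and $\mathcal X_T=[1/T,T]\times\mathbb T$. The metric $\rho$ is translation invariant and doubling, and a ball of radius $r\le1$ has area $4r^6$. In particular, covering bounds need only be proved for small dyadic radii, and constant factors in the radii are harmless.

We use the following standard formulas in $L^2(\mathcal X)$; see [W] and [KLPX, §3]. For $z=(t,x)$ and $z'=(t',x')$ with $t,t'\le T$,
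$$\langle g_z,g_{z'}\rangle=\frac12\int_{|t-t'|}^{t+t'}G_s(x-x')\,ds,\qquad\|g_z\|_2\le C,\qquad\|g_z-g_{z'}\|_2\le C\rho(z,z'). \tag{2.1}$$
Hence $u-Y$ is $\rho$-Lipschitz on $\mathcal X_T$, with a constant depending only on $T$ and on bounds for $|u_0|$ and $|b|$.

On the event that $|\Sigma|\le L$ up to time $T$, $Y$ agrees with the stochastic convolution of $\Sigma\mathbf 1_{|\Sigma|\le L}$. By (2.1), the latter has sub-Gaussian increments for the metric $C\rho$. Standard chaining now gives an almost surely finite $C_T$ with
$$|u(z)-u(z')|\le C_T\,r\sqrt{\log(1/r)}\qquad(z,z'\in\mathcal X_T,\ \rho(z,z')\le r\le\tfrac12). \tag{2.2}$$

The next lemma is the strong local nondeterminism of the linear equation ([LX], [KLPX, Proposition 3.6]). We include a short proof.

**Lemma 1.** *Let $z=(t,x)$, $0<\ell\le1$ and $0\le s_0\le t-\ell^4$. In $L^2((s_0,\infty)\times\mathbb T)$, the distance from $g_z$ to the span of $\{g_{z'}:\rho(z,z')\ge\ell\}$ is at least $c\ell$.*

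*Proof.* Fix $\chi\in C_c^\infty((-1,1)^2)$ with $\chi(0)=1$. Put $\chi_\ell(s,y)=\chi((s-t)/\ell^4,(y-x)/\ell^2)$ and $f=(\partial_s-\partial_y^2)\chi_\ell$. Then $\|f\|_2=C/\ell$. Duhamel's formula gives $\langle g_{z'},f\rangle=\chi_\ell(z')$, which is $1$ at $z'=z$ and $0$ when $\rho(z,z')\ge\ell$. Apply Cauchy–Schwarz. ∎

For distinct points $z_1,\dots,z_k$ write
$$\rho_1=1,\qquad\rho_i=1\wedge\min_{j<i}\rho(z_i,z_j),\qquad\Pi(r)=\prod_{i=1}^k\frac r{\rho_i}.$$
If the points lie in $\mathcal X_T$, then Gram–Schmidt and Lemma 1 with $\ell=T^{-1/4}\rho_i$ give
$$\det\big(\langle g_{z_i},g_{z_j}\rangle\big)\ge c_T^k\prod_i\rho_i^2. \tag{2.3}$$

**Lemma 2 (counting).** *Let $D$ be $Q$-homogeneous, $0<r\le R\le1$, $\theta\ge0$ and $M\ge1$. Let $\Lambda$ be an $r$-separated subset of a translate of $D$, contained in a ball of radius $R$. Suppose that events $(E_z)_{z\in\Lambda}$ satisfy*
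$$\mathbb P(E_{z_1}\cap\dots\cap E_{z_k})\le M^k\Pi(r)^\theta$$
*for all $k\ge1$ and all distinct $z_i\in\Lambda$. Put $N=\sum_z\mathbf 1_{E_z}$ and $\Psi=\sum_{1\le2^j\le2R/r}2^{j(Q-\theta)}$. Then*
$$\mathbb P(N\ge xM\Psi)\le2e^{-cx}\qquad(x>0),$$
*where $c>0$ depends only on $C_D$ and $Q$.*

*Proof.* Summing over dyadic annuli gives $\sum_{z\in\Lambda\setminus\{z'\}}(r/\rho(z,z'))^\theta\le C\Psi$ for each $z'\in\Lambda$. Also $r^\theta\#\Lambda\le C(R/r)^{Q-\theta}\le C\Psi$. So, with $z_1,\dots,z_{i-1}$ fixed, the sum of $(r/\rho_i)^\theta$ over $z_i$ is at most $iC\Psi$.

Summing successively over $z_k,\dots,z_1$ gives $\mathbb E\binom Nk\le(CM\Psi)^k$. Therefore $\mathbb E\big(1+(2CM\Psi)^{-1}\big)^N\le2$, and Markov's inequality finishes the proof. ∎

## 3. The multipoint inequality

Fix distinct $z_i=(t_i,x_i)\in\mathcal X_T$ for $1\le i\le k$, a number $r\in(0,1/2]$, and a bounded deterministic Borel function $\varepsilon>0$. Unlabelled integrals are over $(0,T)\times\mathbb T$. Let $g=(g_{z_1},\dots,g_{z_k})^\top$, and define
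$$\Gamma_s=r^2\,\mathrm{Id}+\int_s^T\!\!\int_{\mathbb T}(1+2\varepsilon)\,gg^\top,\qquad K(s,y)=g(s,y)^\top\Gamma_s^{-1}g(s,y),$$
$$\mathcal D=\log\det(\Gamma_0/r^2),\qquad\delta(w)=1\wedge\min_i\rho(w,z_i).$$

**Lemma 3.** *With $C$ depending only on $T$ and $\sup\varepsilon$:*

- *(a) $\int(1+2\varepsilon)K=\mathcal D$.*
- *(b) $e^{-\mathcal D/2}\le C^k\Pi(r)$ and $\mathcal D\le Ck\log(1/r)$.*
- *(c) $K\le C\delta^{-6}$.*

*Proof.* For (a), integrate the identity $\frac d{ds}\log\det\Gamma_s=-\int_{\mathbb T}(1+2\varepsilon)K\,dy$.

The first bound in (b) follows from (2.3), because $\Gamma_0$ dominates the Gram matrix. The second follows from Hadamard's inequality, because the diagonal entries of $\Gamma_0$ are bounded.

For (c), fix $w=(s,y)$ with $\ell=\delta(w)/2>0$. Put $\mathbf c=\Gamma_s^{-1}g(w)$ and $f=\mathbf c\cdot g$. Away from the $z_i$, the function $f$ is smooth and solves $(\partial_s+\partial_y^2)f=0$. It vanishes after time $T$. The cylinder $Z=[s,s+\ell^4]\times[y-\ell^2,y+\ell^2]$ contains no $z_i$.

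The interior estimate for the heat equation [E, §2.3.3], with time reversed, states that $f(w)^2\le C|Z|^{-1}\int_Zf^2$. Hence
$$K(w)^2=f(w)^2\le C\ell^{-6}\,\mathbf c^\top\Gamma_s\mathbf c=C\ell^{-6}K(w).\qquad∎$$

Let $A$ be a deterministic $d\times p$ matrix, and put $a=A\Sigma\Sigma^\top A^\top$. For deterministic $h\in L^2(\mathcal X;\mathbb R^d)$ and $\mathbf y=(y_1,\dots,y_k)\in(\mathbb R^d)^k$, define
$$\mathsf W(h)=\int h^\top A\Sigma\,d\xi,\qquad\Xi(\mathbf y)=\exp\Big(-\frac1{2r^2}\sum_i|Au(z_i)-y_i|^2\Big).$$

**Proposition 4.** *Let $\tau$ be a bounded deterministic Borel function and let $L\ge0$. Let $\mathcal E$ be any event on which, almost everywhere in $(0,T)\times\mathbb T$,*
$$a\le(1+\varepsilon)\mathrm{Id},\qquad\operatorname{tr}a\ge\tau,\qquad|(a-\mathrm{Id})h|\le\varepsilon|h|,\qquad|Ab|\le L.$$
*Then*
$$\mathbb E\big[e^{\mathsf W(h)}\,\Xi(\mathbf y);\mathcal E\big]\le\exp\int\Big(-\frac{\tau K}2+\frac{1+3\varepsilon}2|h|^2+\frac{L^2}\varepsilon\Big).$$

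The event $\mathcal E$ may depend on the whole path. Section 5 relies on this.

*Proof.* Let $X_s$ be the $k\times d$ matrix whose $i$th row is the transpose of
$$AP_{t_i}u_0(x_i)-y_i+\int_0^s\!\!\int_{\mathbb T}g_{z_i}\,(Ab\,dw+A\Sigma\,d\xi)+\int_s^T\!\!\int_{\mathbb T}g_{z_i}h\,dw.$$
This is a continuous semimartingale, and the rows of $X_T$ are $Au(z_i)-y_i$. Put
$$\Phi_s=\int_0^s\!\!\int_{\mathbb T}h^\top A\Sigma\,d\xi-\tfrac12\operatorname{tr}(X_s^\top\Gamma_s^{-1}X_s),\qquad v(s,y)=X_s^\top\Gamma_s^{-1}g(s,y).$$
Then $\Phi_0\le0$ and $e^{\Phi_T}=e^{\mathsf W(h)}\Xi(\mathbf y)$.

Let $\mathsf M_s=\int_0^s\int_{\mathbb T}(h-v)^\top A\Sigma\,d\xi$, a continuous local martingale. Since
$$\frac d{ds}\Gamma_s^{-1}=\int_{\mathbb T}(1+2\varepsilon)\Gamma_s^{-1}gg^\top\Gamma_s^{-1}\,dy,$$
Itô's formula gives
$$\Phi_T=\Phi_0+\mathsf M_T-\int\Big(v\cdot(Ab-h)+\frac{1+2\varepsilon}2|v|^2+\frac K2\operatorname{tr}a\Big).$$
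Add and subtract $\frac12\langle\mathsf M\rangle_T=\frac12\int(h-v)^\top a(h-v)$. We obtain $\Phi_T=\Phi_0+\mathsf M_T-\frac12\langle\mathsf M\rangle_T+\int\Theta$, where
$$\Theta=\tfrac12h^\top ah-v\cdot\big((a-\mathrm{Id})h+Ab\big)+\tfrac12v^\top\big(a-(1+2\varepsilon)\mathrm{Id}\big)v-\tfrac12K\operatorname{tr}a.$$
On $\mathcal E$, maximizing over $|v|$ gives
$$\Theta\le\frac{1+\varepsilon}2|h|^2+(\varepsilon|h|+L)|v|-\frac\varepsilon2|v|^2-\frac{\tau K}2\le\frac{1+3\varepsilon}2|h|^2+\frac{L^2}\varepsilon-\frac{\tau K}2.$$
The last expression is deterministic, and $\mathbb E\exp(\mathsf M_T-\frac12\langle\mathsf M\rangle_T)\le1$. ∎

## 4. Proof of Theorem 1

**Proposition 5.** *Let $D$ be $Q$-homogeneous. Almost surely, for all $q,\eta>0$ and every compact $\mathcal K\subset\{z\in\mathcal X:\operatorname{rk}(z)\ge q\}$, there is $C<\infty$ such that*
$$\mathcal N\big(S\cap\mathcal K\cap U\cap u^{-1}B(\nu,r),\,r\big)\le Cr^{-\eta}(R/r)^{(Q-q)_+}.$$
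*This holds for all $0<r\le R\le1$, all translates $S$ of $D$, all $\rho$-balls $U$ of radius $R$, and all $\nu\in\mathbb R^p$.*

*Proof.* **Step 1: small-ball probabilities.** A *chart* consists of a horizon $T$ and the following rational data:

- a point $z_0$ and a radius $\ell\le1$, such that the balls $V_j=B_\rho(z_0,j\ell)$ satisfy $V_3\subset\mathcal X_T$;
- a $p\times p$ matrix $A$;
- numbers $0<\theta<\theta_0$ and $L>0$.

There are countably many charts. Fix one. Let $\mathcal E$ be the event that $a\le\mathrm{Id}$ and $\operatorname{tr}a\ge\theta_0$ almost everywhere on $V_3$, and that $\|a\|,|Ab|\le L$ almost everywhere on $(0,T)\times\mathbb T$.

Let $z_1,\dots,z_k\in V_2$ be distinct. Define $\varepsilon_0$ by $1+2\varepsilon_0=\theta_0/\theta$, and take
$$h=0,\qquad\varepsilon=\varepsilon_0+L\mathbf 1_{V_3^c},\qquad\tau=\theta_0\mathbf 1_{V_3}.$$
Outside $V_3$ we have $\delta\ge\ell$. Lemma 3(a) and (c) therefore give
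$$\int\tau K=\theta\int_{V_3}(1+2\varepsilon)K\ge\theta\mathcal D-C.$$
By Proposition 4 and Lemma 3(b),
$$\mathbb P\big(\mathcal E;\ |Au(z_i)-y|\le r\text{ for all }i\big)\le C^k\Pi(r)^\theta\qquad(y\in\mathbb R^p,\ r\le\tfrac12), \tag{4.1}$$
where $C$ depends only on the chart.

**Step 2: a union bound.** Fix a rational $\eta\in(0,1)$ and let $r=2^{-n}$. Let $D_n$ be a maximal $r$-separated subset of $D$. Let $Z_n$ be an $r$-net of $\mathcal X_T\cup(\mathcal X_T-D)$ with $O(r^{-6})$ points. Consider the sets
$$\Lambda=(\zeta+D_n)\cap V_2\cap B_\rho(\zeta',R'),\qquad\zeta,\zeta'\in Z_n,\quad R'\in[r,1]\text{ dyadic},$$
and the points $y\in r\mathbb Z^p$ with $|y|\le1/r$. There are $e^{O(n)}$ such choices.

By (4.1) at radius $r^{1-\eta}$, Lemma 2 applies to the events $E_z=\mathcal E\cap\{|Au(z)-y|\le r^{1-\eta}\}$ with $M=Cr^{-\eta\theta}$. Take $x=n^2$ and use Borel–Cantelli. Almost surely on $\mathcal E$, for all large $n$ and all the above choices,
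$$\#\{z\in\Lambda:|Au(z)-y|\le r^{1-\eta}\}\le Cn^3r^{-\eta\theta}(R'/r)^{(Q-\theta)_+}. \tag{4.2}$$

**Step 3: arbitrary $S$, $U$ and $\nu$.** By doubling we may assume $R\le1/16$. Let $S=\zeta_0+D$, and suppose that $F=S\cap V_1\cap U\cap u^{-1}B(\nu,r)$ is nonempty. Choose $\zeta\in Z_n$ within $r$ of $\zeta_0$, and $\zeta'\in Z_n$ within $r$ of a point of $F$. Choose a dyadic $R'\in[5R,10R]$, and a point $y\in r\mathbb Z^p$ nearest to $A\nu$.

Each point of $F$ is within $2r$ of some $z\in\zeta+D_n$. For large $n$, uniformly in $S,U,\nu$, we have $|y|\le1/r$ and $z\in\Lambda$. By (2.2) we also have $|Au(z)-y|\le r^{1-\eta}$. So $\mathcal N(F,r)$ is at most a constant times the right side of (4.2).

**Step 4: compactness.** Fix an outcome for which this holds for all charts and all rational $\eta$. Every point of $\mathcal K$ is interior to the ball $V_1$ of some chart whose event occurs and for which $q-\eta<\theta<q$. Indeed, take $A$ from the definition of $\operatorname{rk}$, shrink it slightly, and approximate it by a rational matrix, using the local boundedness of $\Sigma$.

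Finitely many such balls cover $\mathcal K$. Since $\operatorname{rk}\le p$, we obtain the claim with $(p+2)\eta$ in place of $\eta$. As $\eta$ is arbitrary, the proposition follows. ∎

*Proof of Theorem 1.* By (2.2), $u$ is locally Hölder on $(\mathcal X,\rho)$ of every order less than one. This gives the upper bound. The lower bound is trivial for $q=0$, since $\dim^\rho F\le Q$.

Let $0<q'<q$. The open set $\{\operatorname{rk}>q'\}$ contains $F$ and is a countable union of compact sets $\mathcal K$. Fix one of them and put $\alpha=(Q-q')_++\eta$. By Proposition 5, the preimage in $S\cap\mathcal K$ of any ball of radius $r\le1$ is covered by $Cr^{-\alpha}$ sets of diameter at most $r$. Pulling back covers of a bounded set $E$ gives
$$\dim^\rho(S\cap\mathcal K\cap u^{-1}E)\le\dim E+\alpha$$
for Hausdorff dimension and for upper box dimension. Countable decompositions of $E$ then give it for packing dimension.

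Take $E=u(F\cap\mathcal K)$, use countable stability, and let $\eta\downarrow0$ and $q'\uparrow q$. ∎

## 5. Proof of Theorem 2

For dyadic $r$, an *$r$-cell* of a slice $S$ of order $Q$ is a nonempty set of the form
$$S\cap\big([ir^4,(i+1)r^4]\times[jr^2,(j+1)r^2]\big),\qquad i\ge1,\ j\in\mathbb Z.$$
It has diameter $r$, and its Lebesgue measure in $S$ is $r^Q$. Its *corner* is the point given by the left endpoints of its sides.

Fix $T$ and an integer $L$. Let $\mathcal V$ be the set of $\nu\in B(0,L)$ for which the $q$th largest singular value of $\sigma(\nu)$ is at least $1/L$. For $\nu\in\mathcal V$, choose a $q\times p$ matrix $A=A_\nu$ with
$$A\sigma(\nu)\sigma(\nu)^\top A^\top=\mathrm{Id},\qquad\|A\|\le L.$$
Let $\mathcal E$ be the event on which:

- $|u|\le L$ and $|b|\le L$ almost everywhere on $[0,T]\times\mathbb T$;
- (2.2) holds with constant $L$;
- $|u(z)-u(w)|\le L\rho(z,w)^{1/2}$ for all $z\in\mathcal X_T$ and $w\in[0,T]\times\mathbb T$.

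Almost surely, for each $\mathcal K$ in the theorem there are $T,L$ such that $\mathcal K\subset\mathcal X_T$, $u(\mathcal K)\subset\mathcal V$, and $\mathcal E$ occurs. Constants below may depend on $T,L,\sigma,q$. They do not depend on $k,r,\nu,h,\mathbf y$ or the points $z_i$.

**Lemma 6.** *Let $\nu\in\mathcal V$ and $r\le1/2$, and let $z_1,\dots,z_k\in\mathcal X_T$ be distinct. Put $\mathcal E'=\mathcal E\cap\{|u(z_i)-\nu|\le r^{1/3}\text{ for all }i\}$. Then*
$$\mathbb E\big[e^{\mathsf W(h)}\,\Xi(\mathbf y);\mathcal E'\big]\le C^ke^{C\|h\|_2^2}\,\Pi(r)^q.$$

*Proof.* Let $\omega$ be the modulus of continuity of $\sigma$ on $B(0,L)$. It is nondecreasing and subadditive, and the Dini condition gives $\omega(s)\log(1/s)\le C$.

On $\mathcal E'$ we have $|u(w)-\nu|\le r^{1/3}+2L\sqrt{\delta(w)}$ for all $w\in[0,T]\times\mathbb T$. Hence
$$\|a-\mathrm{Id}\|\le\varepsilon:=\frac C{\log(1/r)}+C\omega(\sqrt\delta)+\delta.$$
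This function $\varepsilon$ is deterministic and uniformly bounded.

For Borel $f\ge0$, the area formula for balls gives $\int f(\delta)\le2Tf(1)+24k\int_0^1f(s)s^5\,ds$. In particular $\int1/\varepsilon\le\int1/\delta\le Ck$. Lemma 3 and the Dini condition also give
$$\int\varepsilon K\le\frac{C\mathcal D}{\log(1/r)}+C\int\big(\omega(\sqrt\delta)+\delta\big)\delta^{-6}\le Ck.$$
Apply Proposition 4 to $\mathcal E'$, with $\tau=q(1-\varepsilon)$ and the bound $|Ab|\le L^2$. We have
$$\int\tau K=q\mathcal D-3q\int\varepsilon K\ge q\mathcal D-Ck,$$
so Lemma 3(b) finishes the proof. ∎

On lines, the factor $e^{\mathsf W(h)}$ lets us pass from points to cells without losing a logarithm.

**Lemma 7.** *Let $Q\in\{2,4\}$ and $\nu\in\mathcal V$, and let $r$ be dyadic and sufficiently small. Let $I_1,\dots,I_k\subset\mathcal X_T$ be distinct $r$-cells of one slice, with corners $z_i$. Then*
$$\mathbb P\big(\mathcal E;\ u(I_i)\cap B(\nu,(L+3)r)\ne\emptyset\text{ for all }i\big)\le C^k\Pi(r)^q.$$

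*Proof.* **Step 1: near-orthogonality.** For a subinterval $J$ of a cell, with endpoints $J^\pm$, put $f_J=(g_{J^+}-g_{J^-})/\operatorname{diam}_\rho J$. We claim that, for any subintervals $J_i\subset I_i$,
$$\sum_{i,j}|\langle f_{J_i},f_{J_j}\rangle|\le Ck. \tag{5.1}$$
Equal or adjacent cells contribute at most $Ck$, since $\|f_J\|_2\le C$. For the other pairs, we integrate the mixed derivative of the inner product in (2.1) over $J_i\times J_j$.

If $Q=2$, this derivative is $-\frac12G_{2t}(x-x')$, which is bounded on $\mathcal X_T$. Each term is then at most $Cr^2$, and the line has $2r^{-2}$ cells.

If $Q=4$, the derivative is at most $C|t-t'|^{-3/2}$ in absolute value, since $|\partial_sG_s(0)|\le Cs^{-3/2}$. A pair with $l\ge1$ cells between them contributes at most $Cr^6(lr^4)^{-3/2}=Cl^{-3/2}$, which is summable in $l$. This proves (5.1).

**Step 2: chaining.** Let $\mathcal J_{i,j}$ be the partition of $I_i$ into $2^j$ equal intervals. Let $\mathbf e$ range over the $2q$ signed coordinate vectors of $\mathbb R^q$. Put $\lambda=\sqrt q\sum_{j\ge0}2^{-j/Q}$ and
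$$Z_i=\sum_{j\ge0}4^{-j}\sum_{J\in\mathcal J_{i,j}}\sum_{\mathbf e}\exp\big(\lambda\mathsf W(f_J\mathbf e)\big).$$
For $J\in\mathcal J_{i,j}$ we have $\mathsf W(f_J\mathbf e)=2^{j/Q}r^{-1}\,\mathbf e\cdot A(Y(J^+)-Y(J^-))$. Therefore
$$|A(Y(J^+)-Y(J^-))|\le r2^{-j/Q}\sqrt q\,\lambda^{-1}(\log Z_i+j\log4).$$
Every dyadic point of $I_i$ is reached from $z_i$ using at most one interval of each generation. By continuity,
$$\sup_{w\in I_i}|A(Y(w)-Y(z_i))|\le r(\log Z_i+C). \tag{5.2}$$

The product $\prod_iZ_i$ is a nonnegative combination of terms $e^{\mathsf W(h)}$, with total weight $(4q)^k$. In each term $h=\lambda\sum_if_{J_i}\mathbf e_i$, so $\|h\|_2^2\le Ck$ by (5.1). Lemma 6 gives
$$\mathbb E\Big[\Xi(\mathbf y)\prod_iZ_i;\ \mathcal E'\Big]\le C^k\Pi(r)^q\qquad\text{for every }\mathbf y. \tag{5.3}$$

**Step 3: summing over the values at the corners.** Suppose that the event in the lemma occurs. Then so does $\mathcal E'$, because $(L+3)r+Lr^{1/2}\le r^{1/3}$ for small $r$.

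Let $n_i\in\mathbb Z^q$ be the coordinatewise integer part of $A(u(z_i)-\nu)/r$. By (5.2) and the Lipschitz bound on $u-Y$, we have $e^{|n_i|}\le CZ_i$. Also $\Xi(\mathbf y^{\mathbf n})\ge e^{-qk/2}$, where $y_i^{\mathbf n}=A\nu+rn_i$. So the indicator of the event is at most
$$C^k\sum_{\mathbf n\in(\mathbb Z^q)^k}e^{-\sum_i|n_i|}\;\Xi(\mathbf y^{\mathbf n})\prod_iZ_i\;\mathbf 1_{\mathcal E'}.$$
Take expectations and use (5.3). ∎

*Proof of Theorem 2.* Let $r=2^{-n}$, and let $\mathcal V_n\subset\mathcal V$ be an $r$-net with $O(r^{-p})$ points. Any ball of radius $r$ that meets $\mathcal V$ lies in $B(\nu,3r)$ for some $\nu\in\mathcal V_n$. Cover $\mathcal X_T$ by finitely many unit balls. In each we apply Lemma 2 with $\theta=q$, so that $\Psi\le Cn^{\kappa-1}$.

*Lines.* Consider the $O(r^{-8})$ grid lines, given by $t\in r^8\mathbb Z\cap[1/T,T]$ if $Q=2$ and by $x\in r^4\mathbb Z$ if $Q=4$. Apply Lemmas 7 and 2 with $x=C'n$, where $C'$ is large. By Borel–Cantelli, the following holds almost surely on $\mathcal E$ for all large $n$: for every grid line and every $\nu\in\mathcal V_n$, at most $Cn^\kappa$ cells in $\mathcal X_T$ meet $u^{-1}B(\nu,(L+3)r)$.

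Moving any other line to the nearest grid line displaces points by at most $r^2$ in $\rho$. On $\mathcal E$ this changes $u$ by at most $Lr$. This proves (1.3).

*Space-time.* Let $r'$ be the smallest dyadic number that is at least $(L+3)\sqrt n\,r$. On $\mathcal E$, if an $r$-cell in $\mathcal X_T$ meets $u^{-1}B(\nu,3r)$, then its corner $z$ satisfies $|u(z)-\nu|\le r'$.

The corners split into $(r'/r)^6\le Cn^3$ classes, each of which is $r'$-separated. Apply Lemmas 6 and 2 at radius $r'$, with $h=0$ and $y_i=A\nu$. The same union bound shows that, for large $n$, each class has at most $Cn^\kappa$ such corners. The total is at most $Cn^{\kappa+3}$.

*Optimality for $Q=2$.* Take $p=q$, $\sigma=\mathrm{Id}$ and $u_0=b=0$. The nonconstant Fourier modes of $\sqrt2\,u(1,\cdot)$ are independent Gaussians with variances $(1-e^{-2\pi^2j^2})/(\pi j)^2$. Those of a Brownian bridge of duration $2$ have variances $1/(\pi j)^2$. By Kakutani's criterion, $\sqrt2\,(u(1,\cdot)-u(1,0))$ and the bridge have equivalent laws. Restricted to $[0,1]$, both are equivalent to Wiener measure.

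By [DPRZ1, DPRZ2], the maximal time that Brownian motion on $[0,1]$ spends in a ball of radius $r$ is almost surely asymptotic to a positive constant times $r^2\log(1/r)$ if $p\ge3$, and times $r^2\log^2(1/r)$ if $p=2$. A subset of $\{1\}\times\mathbb T$ of small $\rho$-diameter $r$ has length at most $r^2$. So the supremum over $\nu$ of the left side of (1.3), with $\mathcal K=S=\{1\}\times\mathbb T$, is at least $c\log^\kappa(1/r)$ for small $r$. ∎

## 6. Proof of Theorem 3

For a cell $J$, let $\mu_J$ be the image under $u$ of Lebesgue measure on $J$. Fix a smooth probability density $\phi$ supported in $B(0,1)\subset\mathbb R^p$. Put $\phi_r=r^{-p}\phi(\cdot/r)$ and $\psi_r=\phi_r-\phi_{2r}$. Then
$$\operatorname{Lip}\psi_r\le Cr^{-p-1},\qquad|\hat\psi_r(\vartheta)|\le C|r\vartheta|^{1/4}. \tag{6.1}$$
Let $\beta=\gamma/(p+2)$. For dyadic $r$, let $R=R(r)$ be the smallest dyadic number with $R^{1+\beta}\ge r$. Thus $r/R\asymp R^\beta$.

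Fix $T$ and $L$. Now let $\mathcal E$ be the event that, on $\mathcal X_{2T}$, we have $|u|,|b|\le L$ almost everywhere, and $u$ and $\Sigma$ are Hölder of orders $1/2$ and $\gamma$ with constant $L$.

For an $R$-cell $J\subset\mathcal X_T$ with corner $(t_J,x_J)$ and $R^4\le1/(2T)$, put
$$s_J=t_J-R^4,\qquad\Sigma_J=\Sigma(s_J,x_J),\qquad\mathcal E_J=\{\Sigma_J\Sigma_J^\top\ge L^{-1}\mathrm{Id}\}\in\mathcal F_{s_J}.$$

**Lemma 8.** *For every even $k$, uniformly in $r$, $J$ and $\nu$,*
$$\big\|\mathbf 1_{\mathcal E\cap\mathcal E_J}\;\psi_r*\mu_J(\nu)\big\|_{L^k(\mathbb P)}\le C_kR^{Q-p+\beta/4}.$$

*Proof.* Define $\tilde u$ on $J$ by (1.2), with $(b,\Sigma)$ replaced by $(0,\Sigma_J)$ after time $s_J$. On $\mathcal E$, the drift part of $(u-\tilde u)(z)$ is at most $2LR^4$. Its martingale part has quadratic variation at most
$$C\int_0^{2R^4}\!\!\int_{\mathbb T}G_s(y)^2\big(R^{2\gamma}+|y|^\gamma\big)\,dy\,ds\le CR^{2+2\gamma}.$$
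Stop the martingale when its quadratic variation exceeds this bound. The Burkholder–Davis–Gundy inequality gives $\|\mathbf 1_{\mathcal E}(u-\tilde u)(z)\|_{L^k}\le C_kR^{1+\gamma}$. By (6.1), replacing $u$ by $\tilde u$ in $\int_J\psi_r(\nu-u(z))\,dz$ therefore costs at most
$$C_kr^{-p-1}R^{Q+1+\gamma}\le C_kR^{Q-p+\beta}.$$

Given $\mathcal F_{s_J}$, the field $\tilde u$ is Gaussian. For distinct $z_1,\dots,z_k\in J$, let $\mathsf G$ be the Gram matrix of the $g_{z_i}$ in $L^2((s_J,\infty)\times\mathbb T)$. On $\mathcal E_J$, Fourier inversion and (6.1) give
$$\begin{aligned}\Big|\mathbb E\Big[\prod_i\psi_r(\nu-\tilde u(z_i))\,\Big|\,\mathcal F_{s_J}\Big]\Big|&\le C_kr^{k/4}\int_{\mathbb R^{pk}}\prod_i|\vartheta_i|^{1/4}\,e^{-\frac1{2L}\sum_{i,j}\mathsf G_{ij}\vartheta_i\cdot\vartheta_j}\,d\vartheta\\&\le C_kr^{k/4}(\det\mathsf G)^{-p/2}\prod_i(\mathsf G^{-1})_{ii}^{1/8}.\end{aligned}$$
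The second step is Hölder's inequality for the normalized Gaussian measure.

Put $\ell_i^-=R\wedge\min_{j<i}\rho(z_i,z_j)$ and $\ell_i^+=R\wedge\min_{j>i}\rho(z_i,z_j)$. Lemma 1, applied in both orders, gives $\det\mathsf G\ge c^k\prod_i\ell_i^-\ell_i^+$. The number $(\mathsf G^{-1})_{ii}^{-1/2}$ is the distance from $g_{z_i}$ to the span of the others. It is therefore at least $c(\ell_i^-\wedge\ell_i^+)\ge c\ell_i^-\ell_i^+/R$. So the last display is at most
$$C_k(rR)^{k/4}\prod_i(\ell_i^-\ell_i^+)^{-p/2-1/4}.$$
Since $p+\frac12<Q$, successive integration gives
$$\int_{J^k}\prod_i(\ell_i^\pm)^{-p-1/2}\,dz_1\cdots dz_k\le C_kR^{k(Q-p-1/2)}.$$
By Cauchy–Schwarz, the $L^k$ norm of $\mathbf 1_{\mathcal E_J}\int_J\psi_r(\nu-\tilde u(z))\,dz$ is at most $C_kR^{Q-p}(r/R)^{1/4}$. This proves the lemma. ∎

*Proof of Theorem 3.* **Step 1: a bound for all slices.** For each dyadic $r$, take a grid of slices of $\rho$-mesh $r^{2p+4}$, and a grid of points $\nu\in B(0,L+2)$ of mesh $r^{p+2}$. The number of resulting pairs $(J,\nu)$ is polynomial in $1/r$.

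Apply Lemma 8 with large $k$, then Markov's inequality and Borel–Cantelli. Almost surely on $\mathcal E$, for all small $r$, we have $|\psi_r*\mu_J(\nu)|\le R^{Q-p+\beta/5}$ for all grid pairs for which $\mathcal E_J$ occurs. By (6.1), moving an arbitrary pair with $|\nu|\le L+2$ to the grid changes $\psi_r*\mu_J(\nu)$ by at most $CrR^Q$. For larger $|\nu|$ the convolution vanishes.

Fix an outcome for which this holds for all $T,L$, and for which (2.2) and Proposition 5 hold. Let $S$ be any slice of order $Q$, and let $I\subset S\cap\mathcal R$ be a cell. Choose $T,L$ so that $I\subset\mathcal X_T$, $\mathcal E$ occurs, and $\Sigma\Sigma^\top\ge L^{-1}\mathrm{Id}$ on a neighbourhood of $I$. Then, for all small $r$,
$$\|\psi_r*\mu_J\|_\infty\le2R^{Q-p+\beta/5}\qquad\text{for every }R(r)\text{-cell }J\subset I. \tag{6.2}$$

**Step 2: continuous local times.** Fix $0<\eta<\beta/5$. Let $I'\subset I$ be an $R_0$-cell with $R_0$ small, and let $r_0$ be the largest dyadic number not exceeding $R_0^{1+\beta}$. For $r\le r_0$ we have $2r\le R\le R_0$.

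By Proposition 5 with $q=p$, at most $CR^{-\eta}(R_0/R)^{Q-p}$ of the $R$-cells in $I'$ meet $u^{-1}B(\nu,2r)$. The other cells contribute nothing to $\psi_r*\mu_{I'}(\nu)$. So (6.2) gives
$$\|\psi_r*\mu_{I'}\|_\infty\le CR_0^{Q-p}R^{\beta/5-\eta},$$
which is summable over dyadic $r\le r_0$. Proposition 5 also gives
$$\|\phi_{r_0}*\mu_{I'}\|_\infty\le Cr_0^{Q-p-\eta}(R_0/r_0)^{Q-p}\le CR_0^{Q-p-2\eta}.$$
Thus $\phi_r*\mu_{I'}$ converges uniformly along dyadic $r\to0$. Hence $\mu_{I'}$ has a continuous density $\mathsf L_{I'}$, and
$$\mathsf L_{I'}\le CR_0^{Q-p-2\eta}. \tag{6.3}$$
Adding finitely many densities extends this to all subcells of $I$, including $I$ itself. By continuity, the densities are additive under subdivision at every point, and $\mathsf L_{I'}$ vanishes outside $u(I')$.

**Step 3: inverse images.** Let $O_S$ be the union of the open sets $\{\mathsf L_I>0\}$ over the countably many cells $I\subset S\cap\mathcal R$. These cells cover $S\cap\mathcal R$, and $\mu_I\{\mathsf L_I=0\}=0$. So $u(z)\in O_S$ for almost every $z\in S\cap\mathcal R$.

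The upper bound in the dimension formula follows from Theorem 1 with $q=p$. For the lower bound, countable stability lets us assume that $E\subset\{\mathsf L_I>0\}$ for one cell $I$.

Let $0<\alpha<\dim_HE$. Frostman's lemma gives a probability measure $\pi$ on a compact set $E'\subset E$, with $\pi(B(\nu,s))\le Cs^\alpha$ for all $\nu$ and $s$. If $\dim_HE=0$, take $\alpha=0$ and a point mass instead.

The weights $\mathsf m(I')=\int\mathsf L_{I'}\,d\pi$ are additive over subcells, and $\mathsf m(I)>0$. Choose a nested sequence of subcells at random according to these weights, and consider the law of its limit point. Every cell of positive weight meets the closed set $I\cap u^{-1}E'$, so the law is carried by that set.

By (6.3) and (2.2), every $R_0$-cell $I'\subset I$ satisfies
$$\mathsf m(I')\le CR_0^{Q-p-2\eta}\,\pi(u(I'))\le CR_0^{Q-p-2\eta+(1-\eta)\alpha}.$$
A set of diameter at most $R_0$ meets a bounded number of $R_0$-cells. The mass distribution principle therefore gives
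$$\dim_H^\rho(I\cap u^{-1}E)\ge Q-p-2\eta+(1-\eta)\alpha.$$
Let $\eta\downarrow0$ and $\alpha\to\dim_HE$. ∎
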